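\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\begin{document}

\title[Spectral Measures of the Fibonacci Hamiltonian]{The Fractal Dimension of the Spectral Measures of the Fibonacci Hamiltonian at Every Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We estimate the Hausdorff and packing dimensions of the individual spectral measures of the Fibonacci Hamiltonian. As the coupling $\lambda$ tends to zero, these dimensions tend to one, uniformly in the phase and the state, and the deficit is of exact order $\lambda$. This solves a problem posed by Damanik and Gorodetski. For large $\lambda$ the dimensions depend on the phase. Multiplied by $\log\lambda$, they are asymptotically at most $\log 2$ for every phase, converge to $\log 2$ for the phase zero, and converge to zero for a phase with an even potential.
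\end{abstract}

\maketitle

\section{Introduction}

Let $\phi=(1+\sqrt5)/2$ and $\alpha=\phi^{-1}$. For a coupling $\lambda>0$ and a phase $\theta\in[0,1)$, the Fibonacci Hamiltonian acts on $\ell^2(\Z)$ by
$$
[Hu](n)=u(n+1)+u(n-1)+V(n)u(n),
$$
where
$$
V(n)=\lambda\chi_{[1-\alpha,1)}(n\alpha+\theta \bmod 1).
$$
Its spectrum $\Sigma_\lambda$ is a Cantor set of measure zero that does not depend on $\theta$ \cite{S2}, and it has no eigenvalues \cite{DL}.

The size of $\Sigma_\lambda$ is well understood. Its Hausdorff and box counting dimensions agree \cite{DGY}. Damanik, Embree, Gorodetski, and Tcheremchantsev \cite{DEGT} proved that $\dim\Sigma_\lambda\cdot\log\lambda\to\log(1+\sqrt2)$ as $\lambda\to\infty$. Damanik and Gorodetski \cite[Theorem~1.1]{DG1} proved that, for suitable $C_1,C_2>0$ and all small $\lambda$,
\begin{equation}\label{dimspec}
1-C_1\lambda\le\dim\Sigma_\lambda\le1-C_2\lambda .
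\end{equation}

This paper is about the spectral measures $\mu_\psi$, $0\neq\psi\in\ell^2(\Z)$. Unlike the spectrum, they depend on the phase. We measure their size by
\begin{align*}
d^-(\lambda,\theta)&=\inf_\psi\ \mu_\psi\text{-}\operatorname*{ess\,inf}_E\ \liminf_{\e\to0}\frac{\log\mu_\psi([E-\e,E+\e])}{\log\e},\\
d^+(\lambda,\theta)&=\sup_\psi\ \mu_\psi\text{-}\operatorname*{ess\,sup}_E\ \limsup_{\e\to0}\frac{\log\mu_\psi([E-\e,E+\e])}{\log\e}.
\end{align*}
Thus $d^-$ is the least Hausdorff dimension of a set charged by some spectral measure, and $d^+$ is the least packing dimension of a set that carries all of them; see \cite[Chapter~10]{F}. In particular, $d^-\le d^+\le\dim\Sigma_\lambda$. Every $\mu_\psi$ is absolutely continuous with respect to $\mu_{\delta_0}+\mu_{\delta_1}$, so it suffices to study states supported on one site.

It is known that $d^->0$ \cite{D,DKL,JL}. The lower bounds were optimized for small coupling in \cite{DG1}, but they do not approach the value $1$ that belongs to $\lambda=0$. Whether the dimension of the spectral measures, and with it the transport exponents, tends to the free value is posed as an open problem in \cite[Section~1.2]{DG1}. Our first theorem gives a positive answer with the sharp rate.

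\begin{theorem}\label{small}
There are $c,C,\lambda_0>0$ such that for $0<\lambda<\lambda_0$ and every $\theta$,
$$
1-C\lambda\le d^-(\lambda,\theta)\le d^+(\lambda,\theta)\le1-c\lambda .
$$
\end{theorem}

The last inequality follows from \eqref{dimspec}; the first one is new. If $\mu_\psi$ is $\beta$-continuous, then the time-averaged $p$-th moment of the position is at least a constant times $T^{p\beta}$, by the Guarneri--Combes--Last bound \cite[Theorem~6.1]{L}. This gives the dynamical half of the problem.

\begin{coro}
For $0<\lambda<\lambda_0$, every $\theta$, every $\psi\ne0$, and every $p>0$,
$$
\liminf_{T\to\infty}\frac1{p\log T}\log\Big(\frac1T\int_0^T\sum_n|n|^p\,|\langle\delta_n,e^{-itH}\psi\rangle|^2\,dt\Big)\ge1-C\lambda .
$$
\end{coro}

Let us compare this with earlier work. Convergence of the dimension to one was proved in \cite{DG2} for the density of states measure, which is the average of $\mu_{\delta_0}$ over $\theta$. A lower bound for the dimension of an average does not pass to the individual measures. Almost ballistic transport was proved in \cite{DG4} for the fastest part of the wavepacket, that is, in the limit $p\to\infty$. Finally, the optimal H\"older exponent of the integrated density of states tends to $1/2$ as $\lambda\to0$ \cite{DG3}. Hence no estimate that is uniform in energy and phase can prove Theorem~\ref{small}. One has to show that the unfavorable energies are rare.

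At large coupling the phase matters.

\begin{theorem}\label{large}
There are $C,\lambda_1>0$ such that the following hold for $\lambda>\lambda_1$.
\\[1mm]
{\rm (a)} For every $\theta$, we have $\displaystyle d^+(\lambda,\theta)\le\frac{\log2+C/\lambda}{\log(\lambda/2)}$.
\\[1mm]
{\rm (b)} For $\theta=0$, we have $\displaystyle d^-(\lambda,0)\ge\frac{\log2-C/\lambda}{\log(3\lambda)}$.
\\[1mm]
{\rm (c)} For $\theta=1-\alpha/2$, we have $\displaystyle d^+(\lambda,\theta)\le\frac{C}{\lambda\log\lambda}$.
\end{theorem}

\begin{coro}
We have
$$
\lim_{\lambda\to\infty}d^\pm(\lambda,0)\log\lambda=\log2,\qquad
\lim_{\lambda\to\infty}d^\pm(\lambda,1-\alpha/2)\log\lambda=0 .
$$
\end{coro}

To compare constants, write such asymptotics as a multiple of $\log\phi/\log\lambda$. The spectrum has the constant $1.83157\ldots$. For the spectral measures at $\theta=0$, the bound of Killip, Kiselev, and Last \cite{KKL} has a constant of about $0.00188$, as computed in \cite{DEGT}. Theorem~\ref{large} shows that the true value is $\log2/\log\phi=1.44042\ldots$, and that no phase does better. It also shows that no positive constant works for all phases. We do not claim that the order in part (c) is optimal.

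Our approach starts from the main idea of \cite{DEGT}. There the bands of the periodic approximants are sorted by the number of steps in which they have contracted, and each class is counted, instead of treating all bands like the worst one. In Sections~\ref{bandsec} and \ref{largesec} we carry out this count with each band weighted by its spectral mass. In Section~\ref{smallsec} we sort the energies by the two scales at which their traces enter and leave the vicinity of $\pm2$, and again count each class.

Several other ingredients have known sources. The comparison of the Green function with local norms of solutions in Section~\ref{greensec} is a form of power-law subordinacy theory \cite{DKL,JL,KKL}; a determinant is used to set the scale in a similar way in \cite{AJ}. Identity \eqref{hardy} below is of the classical Hardy--Stein type. The picture of atoms and molecules in Section~\ref{bandsec} comes from the perturbative renormalization of \cite{KKLev,NN}, which was applied to local spectral measures in \cite{MJP}. Lemma~\ref{step} is a rigorous version of it.

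\section{The Block Structure of the Potential and the Size of the Green Function}\label{greensec}

In this section we express the Green function at a given scale through the solutions on one block of the potential. It will be essential that the constants stay bounded as $\lambda\to0$.

Define words by $s_0=0$, $s_1=\lambda$, and $s_{k+1}=s_ks_{k-1}$. The length of $s_k$ is the Fibonacci number $F_k$, with $F_0=F_1=1$. For $k\ge1$, the word $s_k$ is a prefix of $s_{k+1}$. For every $\theta$ and $k\ge1$, the potential splits uniquely into \emph{long blocks} $s_k$ and \emph{short blocks} $s_{k-1}$ \cite{DL}. This partition of \emph{level} $k$ arises from that of level $k+1$ by splitting each $s_{k+1}$ into $s_ks_{k-1}$. Two short blocks are never adjacent.

A block on the sites $P+1,\dots,P'$ has the \emph{cuts} $P$ and $P'$. The \emph{state} of a solution of $Hu=zu$ at the cut $P$ is $(u(P+1),u(P))^T$. Its \emph{mass} on a block is the sum of $|u|^2$ over the block.

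Let $T_n(z)$ be the transfer matrix across the first $n$ letters of $\lim s_k$, and let $M_k(z)$ be the one across $s_k$. Then $M_{k+1}=M_{k-1}M_k$. Put $x_k=\tr M_k$, $x_{-1}=\tr(M_1M_0^{-1})=2$, and $\sigma_k=\{E\in\R:|x_k(E)|\le2\}$. S\"ut\H{o} \cite{S1} showed that for $k\ge0$,
\begin{equation}\label{inv}
x_{k+1}^2+x_k^2+x_{k-1}^2-x_{k+1}x_kx_{k-1}=4+\lambda^2,\qquad \Sigma_\lambda\subset\sigma_k\cup\sigma_{k+1}.
\end{equation}
It follows that $|x_k|\le2+\lambda$ on $\Sigma_\lambda$. By Floquet theory, the zeros of $x_k$ are the eigenvalues of the operator on $s_k$ with Floquet boundary condition of phase $\pi/2$. In particular, they are real.

The words $s_ks_{k-1}$ and $s_{k-1}s_k$ differ only in the order of their last two letters. Therefore
\begin{equation}\label{comm}
M_{k-1}M_k-M_kM_{k-1}=\pm\lambda\begin{pmatrix}0&1\\1&0\end{pmatrix}T_{F_{k+1}-2},
\end{equation}
and this commutator has determinant $-\lambda^2$.

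For the rest of the section, let $E\in\Sigma_\lambda$. The constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on an upper bound for $\lambda$. Let $Q_k$ be the symmetric matrix such that a solution at energy $E$ with initial state $\Psi$ has mass $\Psi^*Q_k\Psi$ on $s_k$. It is positive definite for $k\ge2$. Inequalities between such matrices are meant in the sense of forms.

\begin{lemma}\label{doubling}
For $k\ge2$ and $W\in\{M_k,M_{k-1}\}$, we have $Q_{k+1}\asymp Q_k$ and $W^TQ_kW\asymp Q_k$.
\end{lemma}

\begin{proof}
For $k\le5$ this follows by compactness. Let $k\ge6$, and put
$$
\mathcal Y=\{I,M_{k-3},M_{k-2},M_{k-1}\},\qquad X=\sum_{Y\in\mathcal Y}Y^TQ_{k-4}Y .
$$
For unimodular $A,B$, the Cayley--Hamilton identity and its polarization express every word in $A^{\pm1},B^{\pm1}$ as a combination of $I,A,B,AB$. The coefficients are polynomials in $\tr A,\tr B,\tr AB$. Hence every word $W$ of bounded length in $M_{k-3}^{\pm1},M_{k-2}^{\pm1}$ is a combination of $\mathcal Y$ with bounded coefficients. It follows that $W^TQ_{k-4}W\lesssim X$ and $W^TXW\lesssim X$. Applying the latter to $W^{-1}$ gives $W^TXW\asymp X$. The matrices $M_{k-5},\dots,M_k$ are all words of this kind.

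The word $s_k$ contains four disjoint copies of $s_{k-4}$, which follow the empty prefix and the prefixes $s_{k-3},s_{k-2},s_{k-1}$. So $X\le Q_k\le Q_{k+1}$. On the other hand, $s_{k+1}$ consists of boundedly many blocks $s_{k-4}$ and $s_{k-5}$, and $Q_{k-5}\le Q_{k-4}$. So $Q_{k+1}\lesssim X$.
\end{proof}

From now on $k\ge3$. By Lemma~\ref{doubling}, a solution has comparable masses on adjacent blocks of level $k$. Moreover, $Q_{k+1}=Q_k+M_k^TQ_{k-1}M_k\ge(1+c)Q_k$. Set
$$
q_k=\sqrt{\det Q_k},\qquad r_k=c_0/q_k,
$$
where the small constant $c_0$ is chosen in the next lemma. Then
\begin{equation}\label{geom}
r_3\asymp1,\qquad cr_k\le r_{k+1}\le(1-c)r_k .
\end{equation}

Choose $C_k\in SL(2,\R)$ with $C_k^TQ_kC_k=q_kI$; it is unique up to a rotation on the right. The \emph{coordinates} of a state $\Psi$ are $\xi=C_k^{-1}\Psi$, and their \emph{slope} is $\xi_2/\xi_1$. In these coordinates $M_k(E)$ and $M_{k-1}(E)$ are bounded. The form $\cJ(\xi)=\Im(\xi_2\bar\xi_1)$ is invariant under $SL(2,\R)$.

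\begin{lemma}\label{pert}
{\rm (a)} For $n\le F_{k+1}$, we have $T_n(z)C_k=T_n(E)C_k\Pi_n(z)$, where
$$
\|\Pi_n(z)^{\pm1}-I\|\le e^{Cq_k|z-E|}-1 .
$$
{\rm (b)} Let $|z-E|\le r_k$ and $y=\Im z>0$. If a solution at energy $z$ has coordinates $\xi$ and $\xi'$ at the left and right cuts of a block of level $k$, then $|\xi'|\asymp|\xi|$ and
$$
\cJ(\xi)-\cJ(\xi')=y\sum_{\rm block}|u|^2\asymp\frac y{r_k}|\xi|^2 .
$$
{\rm (c)} If $E'\in\Sigma_\lambda$ and $|E'-E|\lesssim r_k(E)$, then $r_k(E')\asymp r_k(E)$.
\\[1mm]
{\rm (d)} For $k\ge5$, there is a zero of $x_k$ within distance $Cr_k$ of $E$.
\end{lemma}

\begin{proof}
(a) Put $a_n=(T_n(E)C_k)^Te_1$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A one-step transfer matrix at $z$ equals the one at $E$ times $I+(z-E)Je_1e_1^T$. Since $D^{-1}J=JD^T$ for unimodular $D$, we get
\begin{equation}\label{Pi}
\Pi_{n+1}=\big(I+(z-E)Ja_na_n^T\big)\Pi_n,\qquad \sum_{n<F_k}a_na_n^T=q_kI .
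\end{equation}
Also $\sum_{n<F_{k+1}}|a_n|^2=\tr(C_k^TQ_{k+1}C_k)\lesssim q_k$, and $\det\Pi_n=1$. This proves (a).

(b) The values of the solution on the block are $a_n^T\Pi_n(z)\xi$. For $z=E$ the mass is $\asymp q_k|\xi|^2$, and by (a) this persists for $|z-E|\le r_k$ if $c_0$ is small. Part (a) also gives $|\xi'|\asymp|\xi|$. The equality is Green's identity.

(c) With $C_k=C_k(E)$, part (a) gives $2q_k(E')\le\tr(C_k^TQ_k(E')C_k)\lesssim q_k(E)$. Then $|E'-E|\lesssim r_k(E')$, and we may exchange $E$ and $E'$.

(d) Write $s_k=s_{k-2}s_{k-3}s_{k-2}$ as three blocks $B_1,B_2,B_3$. Their masses define comparable inner products on the space of real solutions. Let $g$ be a real solution with mass $1$ on $B_1$. Let $g'$ be the real solution with $\sum_{B_3}g'u=-\sum_{B_1}gu$ for all solutions $u$. Then $\chi=g1_{B_1}+g'1_{B_3}$ has norm $\lesssim1$.

Solve $(H-E)\psi=\chi$ with zero state at the first cut. The Wronskian of $\psi$ and a solution $u$ at a cut is, up to sign, the sum of $\chi u$ to the left of that cut. Hence $\psi$ has zero state at the last cut. On $B_2$ it is a solution whose Wronskian with $g$ is $\pm1$. The coordinates of $g$ have size $q_k^{-1/2}$, so those of $\psi$ are $\gtrsim q_k^{1/2}$, and $\|\psi\|\gtrsim q_k$. Since $\psi$ vanishes at both end sites, it is a trial function for every Floquet boundary condition, with $\|(H-E)\psi\|\lesssim r_k\|\psi\|$.
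\end{proof}

Fix $\theta$ and a site $o$. Write
$$
\mu=\mu_{\delta_o},\qquad G(z)=\int\frac{d\mu(t)}{t-z},\qquad f=\Im G .
$$
Let $N_k(u)$ be the mass of $u$ on the block of level $k$ that contains $o$, and put
$$
\omega_k(E)=\sup\big\{|u(o)|^2/N_k(u):Hu=Eu,\ u\ne0\big\}.
$$

\begin{prop}\label{green}
For every $E\in\Sigma_\lambda$ and $k\ge3$,
\begin{equation}\label{size}
|G(E+ir_k)|\asymp f(E+ir_k)\asymp\omega_k/r_k .
\end{equation}
Consequently $|G(x+iy)|\lesssim f(x+iy)$ whenever $\dist(x,\Sigma_\lambda)\le y\lesssim1$. Moreover, there is $\gamma\in(0,1)$, depending only on an upper bound for $\lambda$, such that
\begin{equation}\label{decay}
f(E+ih)\lesssim(r/h)^{1-\gamma}f(E+ir)\qquad\text{for }0<h\le r\le r_3 .
\end{equation}
\end{prop}

\begin{proof}
Suppose that $n$ sites precede $o$ in its block. After a rotation of $C_k$ we have $a_n=(\sigma,0)^T$, and then $\sigma^2\asymp q_k\omega_k$. Let $u_\pm$ be the solutions at $z$ that are square summable at $\pm\infty$. Let $\xi_\pm$ be their coordinates at the left cut of the block, with slopes $w_\pm$. Their states at the cut $o-1$ are $T_n(E)C_k\Pi_n\xi_\pm$. Since $G$ is $u_+(o)u_-(o)$ divided by the Wronskian,
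\begin{equation}\label{Gform}
G(z)=\frac{\sigma^2}{\Pi_n(z)\cdot w_--\Pi_n(z)\cdot w_+},
\end{equation}
where the dot denotes the M\"obius action on slopes.

Take $z=E+ir_k$. Green's identity gives
$$
\cJ(\Pi_n\xi_+)=r_k\sum_{m\ge o}|u_+(m)|^2,\qquad -\cJ(\Pi_n\xi_-)=r_k\sum_{m<o}|u_-(m)|^2 .
$$
Apply Lemma~\ref{pert}(b) to the next block in the first sum and to the previous block in the second. This gives $\pm\cJ(\Pi_n\xi_\pm)\gtrsim|\Pi_n\xi_\pm|^2$. Thus $\pm\Pi_n\cdot w_\pm$ lie in a fixed compact subset of the upper half-plane, and \eqref{size} follows. The second assertion follows from \eqref{geom} and the Schwarz--Pick lemma.

The block of level $k+2$ around $o$ contains the block of level $k$ around $o$ and one of its neighbors. So $N_{k+2}\ge(1+c)N_k$ and $\omega_{k+2}\le\omega_k/(1+c)$. Together with \eqref{geom}, \eqref{size}, and Harnack's inequality, this gives \eqref{decay}.
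\end{proof}

\section{A Lower Bound for the Hausdorff Dimension at Small Coupling}\label{smallsec}

In this section we prove Theorem~\ref{small}. We take $\lambda$ small. All constants are absolute unless they carry a subscript $\lambda$. Fix $\delta=\gamma/3$, so that $(1-\gamma)(1+\delta)\le1-2\delta$, and set
$$
\Gamma(y)=\int_\R f(x+iy)^{1+\delta}\,dx .
$$
This function is decreasing, by the semigroup property of the Poisson kernel. We will show that it grows at most like $y^{-C\lambda}$ as $y\to0$. Since $f$ is harmonic and $|\nabla f|=|G'|$,
\begin{equation}\label{hardy}
y^2\,\Gamma''(y)=\delta(1+\delta)\int_\R\eta^2f^{1+\delta}\,dx,\qquad \eta=\frac{y|G'|}{f}\le1 .
\end{equation}
The fact that $\eta$ enters quadratically is responsible for the sharp rate. We control $\eta$ through the bounded harmonic function
$$
v=\arg G-\pi/2 .
$$

Call a level $k\ge3$ \emph{elliptic} for $E\in\Sigma_\lambda$ if $\min(|x_k(E)|,|x_{k-1}(E)|)<3/2$.

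\begin{lemma}\label{elliptic}
Let $k$ be elliptic for $E$, and let $r=r_k(E)$.
\\[1mm]
{\rm (a)} If $1\le\phi^t\le1/\lambda$, then $r_{k+t}\asymp\phi^{-t}r$. If $\lambda r\le h\le r$, then $f(E+ih)\asymp f(E+ir)$.
\\[1mm]
{\rm (b)} There are an absolute $c_1>0$ and a harmonic function $v_0$ on the disc $|z-E|<c_1r$ such that $|v_0|\le\pi/2$, $v_0$ vanishes on the real axis, and
$$
|v(z)-v_0(z)|\lesssim\lambda r/\Im z\qquad\text{for }\Im z>0 .
$$
\end{lemma}

\begin{proof}
Let $A(z),B(z)$ be the matrices $M_k(z),M_{k-1}(z)$ in the coordinates $C_k(E)$, ordered so that $|\tr A(E)|<3/2$. They are bounded for $|z-E|\le r$. A bounded real change of basis turns $A(E)$ into a rotation other than $\pm I$. The commutator $Z=AB-BA$ satisfies $\tr Z=\tr(ZA)=0$, so $Z(E)$ is symmetric and traceless in that basis. Its determinant is $-\lambda^2$, and therefore $\|Z(E)\|\lesssim\lambda$. By \eqref{comm}, we have $Z(z)=Z(E)\Pi_{F_{k+1}-2}(z)$. Hence $\|Z(z)\|\lesssim\lambda$ for $|z-E|\le r$.

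If $c_1$ is small, the eigenvalues of $A(z)$ stay a fixed distance apart for $|z-E|<c_1r$. The slopes $\zeta_\pm(z)$ of the eigenvectors are then analytic. They lie in fixed compact subsets of the upper and lower half-planes, and they are complex conjugate for real $z$. If $Ae=\kappa e$, then $(A-\kappa)Be=Ze$. So the component of $Be$ along the other eigenvector is $O(\lambda|e|)$. Thus $A^{\pm1}$ fixes $\zeta_+$ and $\zeta_-$, while $B^{\pm1}$ moves each of them by a hyperbolic distance $O(\lambda)$.

(a) At $z=E$ the matrices act isometrically. A product of $O(1/\lambda)$ of them moves $\zeta_+$ by a bounded distance, and is therefore bounded. Hence $Q_{k+t}\asymp\phi^tQ_k$ and $N_{k+t}\asymp\phi^tN_k$ for $\phi^t\le1/\lambda$. So both $r_{k+t}$ and $\omega_{k+t}$ are $\asymp\phi^{-t}$ times their values at level $k$. Now apply \eqref{size}.

(b) Let $y=\Im z>0$. By Lemma~\ref{pert}(b), the maps $A^{-1}$ and $B^{-1}$ send the upper half-plane into a set which, in the unit disc model, lies in the disc of radius $1-cy/r$ about the origin. So they contract the hyperbolic metric by the factor $1-cy/r$. Both therefore preserve a hyperbolic ball of radius $C\lambda r/y$ about $\zeta_+$.

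The slope $w_+$ is the limit of the images of $\zeta_+$ under the compositions of these maps along the blocks to the right. Hence it lies in that ball. In the same way, $w_-$ lies within $C\lambda r/y$ of $\zeta_-$.

Define $G_0$ by the right-hand side of \eqref{Gform}, with $\zeta_\pm$ in place of $w_\pm$. After decreasing $c_1$, the matrix $\Pi_n$ is close to $I$ on the disc. Then $G_0$ is analytic there, takes values in the upper half-plane, and is purely imaginary on the real axis. If $\lambda r/y$ is below a small constant, then $G/G_0=1+O(\lambda r/y)$. Otherwise the claimed bound is trivial. So $v_0=\arg G_0-\pi/2$ has the required properties.
\end{proof}

Choose $y_0=y_0(\lambda)$ such that $y_0/\sqrt\lambda<r_5(E)$ for all $E\in\Sigma_\lambda$. For $y\le y_0$ and $E\in\Sigma_\lambda$, consider the numbers $r_k(E)$ with $k$ elliptic. Let $r$ be the smallest one that is $\ge y/\sqrt\lambda$, with $r=\infty$ if there is none. Let $r'$ be the largest one that is $<y/\sqrt\lambda$, with $r'=0$ if there is none. Put
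$$
h=\max(y,r'),\qquad \e(E,y)=\sqrt\lambda+\frac yh\min\Big(1,\frac{\lambda r}h\Big).
$$

\begin{lemma}\label{pointwise}
We have $|v(z)|\lesssim\e(E,y)$ for $|\Re z-E|\le2y$ and $y/100\le\Im z\le2y$.
\end{lemma}

\begin{proof}
If $r<\infty$, Lemma~\ref{elliptic}(b) and the gradient estimate for $v_0$ give
\begin{equation}\label{first}
|v(z)|\lesssim\min\Big(1,\frac{\lambda r}{\Im z}\Big)+\frac{\Im z}r\qquad\text{for }|z-E|\le c_1r/2 .
\end{equation}
For $r=\infty$ this is trivial. If $r'<12y/c_1$, then $h\asymp y$, and the claim follows from \eqref{first} and $y/r\le\sqrt\lambda$.

Otherwise $h=r'$. Let $v_0$ now be the function attached to the scale $r'$. On the upper semicircle of radius $c_1h/2$ about $E$, Lemma~\ref{elliptic}(b) and \eqref{first} give
$$
|v_0(z)|\lesssim\min(1,\lambda r/\Im z)+h/r .
$$
The function $v_0$ is odd under reflection in the real axis. Parametrize the semicircle by the angle $\vartheta$. For $z$ as in the statement, Poisson's formula gives
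$$
|v_0(z)|\lesssim\frac yh\int_0^\pi|v_0|\sin\vartheta\,d\vartheta\lesssim\frac yh\min\Big(1,\frac{\lambda r}h\Big)+\frac yr .
$$
Finally, $y/r\le\sqrt\lambda$ and $|v-v_0|\lesssim\lambda h/y\le\sqrt\lambda$.
\end{proof}

We now sort the energies by $r$ and $h$. For $R$ and $L$ of the form $2^my$, $m\ge0$, let $S(R,L)$ be the set of $E\in\Sigma_\lambda$ with $R\le r<2R$ and $L\le h<2L$. Let $S(\infty,L)$ be the corresponding set with $r=\infty$.

\begin{lemma}\label{count}
The part of $S(R,L)$ in an interval of length $R$ can be covered by $O(1+\log^+(\lambda R/L))$ intervals of length $L$. The set $S(\infty,L)$ can be covered by $O(\log(1/L))$ such intervals.
\end{lemma}

\begin{proof}
Put $\mathcal N_i=\{E\in\R:|x_i|,|x_{i-1}|\ge3/2\}$. By \eqref{inv}, the polynomial $x_{i+1}$ has no zero in $\mathcal N_i$, because $9/2>4+\lambda^2$. All its zeros are real, so $\log|x_{i+1}|$ is concave on every interval in $\mathcal N_i$. Hence such an interval meets $\mathcal N_{i+1}$ in an interval, possibly empty. By induction, each component of $\mathcal N_{k+1}$ meets $\mathcal N_{k+1}\cap\dots\cap\mathcal N_j$ in a single interval.

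Let $I$ be an interval of length $R$. We may assume that $R/L$ is large. For $E\in S(R,L)\cap I$, let $k$ be the level with $r_k(E)=r$, and let $j$ be the last level with $r_j(E)>h$. Then $j\ge k+2$ and $r_j(E)\asymp L$. The levels $k+1,\dots,j$ are not elliptic, so
$$
E\in\mathcal N_{k+1}\cap\dots\cap\mathcal N_j .
$$
By Lemma~\ref{pert}(c) and \eqref{geom}, only $O(1)$ values of $k$ occur as $E$ varies. By Lemma~\ref{elliptic}(a) and \eqref{geom},
$$
j-k=\log_\phi(R/L)+O\big(1+\log^+(\lambda R/L)\big).
$$
It therefore suffices to cover the energies with a given pair $(k,j)$ by $O(1)$ intervals.

By Lemma~\ref{pert}(a) and Cauchy's estimate, $|x_k'|,|x_{k+1}'|\lesssim1/R$ on $I$. Distinct components of $\{|x_k|\ge3/2\}$ are separated by a zero of $x_k$, so only $O(1)$ of them meet $I$. The same holds for $x_{k+1}$, and hence for $\mathcal N_{k+1}$. Our energies thus lie in $O(1)$ intervals on which $x_j$ does not vanish. By Lemma~\ref{pert}(d), each of these energies is within $O(L)$ of a zero of $x_j$, and so within $O(L)$ of an endpoint of its interval.

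For $S(\infty,L)$ we argue in the same way, starting from $\mathcal N_3$. This set has $O(1)$ components, and $O(\log(1/L))$ values of $j$ occur.
\end{proof}

\begin{prop}\label{key}
For $y\le y_0$, we have $y^2\,\Gamma''(y)\le C\lambda\,\Gamma(y)+C_\lambda y^\delta$.
\end{prop}

\begin{proof}
For $x\in\R$ let $E(x)$ be a nearest point of $\Sigma_\lambda$. We first show that
\begin{equation}\label{near}
W(y):=\int_{\dist(x,\Sigma_\lambda)\le y}\e(E(x),y)^2f(x+iy)^{1+\delta}\,dx\lesssim\lambda\Gamma(y)+y^\delta .
\end{equation}
The term $\sqrt\lambda$ in $\e$ contributes $O(\lambda\Gamma(y))$. It remains to treat the other term.

Let $E\in S(R,L)$. Since $yf(x+iy)$ increases with $y$, we have $f(x+iy)\lesssim(L/y)f(E+iL)$ for $|x-E|\le3L$. The integral of $f(x+iy)$ over this range is $\lesssim Lf(E+iL)$, by the semigroup property. Hence
\begin{equation}\label{local}
\int_{|x-E|\le3L}f(x+iy)^{1+\delta}\,dx\lesssim(L/y)^\delta\,L\,f(E+iL)^{1+\delta}.
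\end{equation}
Put $t=\lambda R/L$. Use Lemma~\ref{elliptic}(a) down to the height $\lambda R$, and \eqref{decay} below it. This gives
$$
f(E+iL)^{1+\delta}\lesssim\max(1,t)^{1-2\delta}f(E+iR)^{1+\delta}.
$$

Partition $\R$ into intervals $I$ of length $R$. For $E\in I$, Harnack's inequality gives $Rf(E+iR)^{1+\delta}\lesssim\int_If(x+iR)^{1+\delta}dx$. By Lemma~\ref{count} and $\Gamma(R)\le\Gamma(y)$, the points $x$ with $E(x)\in S(R,L)$ contribute at most a constant times
$$
\Big(\frac yL\Big)^{2-\delta}\min(1,t)^2\,\frac LR\,\max(1,t)^{1-\delta}\,\Gamma(y)
=\lambda\Big(\frac yL\Big)^{2-\delta}\min(t,t^{-\delta})\,\Gamma(y).
$$
The sum over the dyadic values of $R$ and of $L\ge y$ is $O(\lambda\Gamma(y))$.

For $S(\infty,L)$, inequality \eqref{decay} gives $Lf(E+iL)^{1+\delta}\lesssim L^{2\delta}$. By \eqref{local} and Lemma~\ref{count}, these sets contribute
$$
\lesssim\sum_L(y/L)^{2-\delta}L^{2\delta}\log(1/L)\lesssim y^\delta .
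$$
This proves \eqref{near}.

We now estimate the integral in \eqref{hardy}. If $\dist(x,\Sigma_\lambda)\le y$, then Proposition~\ref{green}, the gradient estimate, and Lemma~\ref{pointwise} give
$$
\eta\lesssim y|G'/G|=y|\nabla v|\lesssim\e(E(x),y).
$$
These $x$ contribute $O(W(y))$.

Next suppose $Y/2<\dist(x,\Sigma_\lambda)\le Y$, where $Y=2^my\le y_0$ and $m\ge1$. Comparing Poisson kernels gives $f(x+iy)\lesssim2^{-m}f(x+iY)$. Between $x$ and $E(x)$ the function $G$ is real and increasing, so it has constant sign on an interval of length $Y/4$. At height $Y/100$ above the midpoint of this interval we have $|v|\ge1$. By Lemma~\ref{pointwise}, it follows that $\e(E(x),Y)\gtrsim1$. Since $\eta\le1$, these $x$ contribute
$$
\lesssim2^{-m}W(Y)\lesssim2^{-m}\lambda\Gamma(y)+2^{-m(1-\delta)}y^\delta,
$$
which is summable in $m$.

The remaining $x$ have distance at least $y_0/2$ from $\Sigma_\lambda$. There $f(x+iy)\le y\dist(x,\Sigma_\lambda)^{-2}$, and the contribution is at most $C_\lambda y$.
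\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Integrate Proposition~\ref{key} from $y$ to $y_0$, using that $\Gamma$ is decreasing. We get
$$
-\Gamma'(y)\le C\lambda\,\Gamma(y)/y+C_\lambda y^{\delta-1}.
$$
Since $\Gamma(y)\ge\Gamma(y_0)>0$, a second integration gives $\Gamma(y)\le C_\lambda y^{-C\lambda}$. By Harnack's inequality,
$$
\int f(E+iy)^\delta\,d\mu(E)\lesssim\iint\frac{y\,f(x+iy)^\delta}{(x-E)^2+y^2}\,dx\,d\mu(E)=\Gamma(y).
$$
Apply the Borel--Cantelli lemma along $y=2^{-m}$. For $\mu$-almost every $E$ and all large $m$, we obtain
$$
\mu([E-y,E+y])\le2y\,f(E+iy)\le2y^{1-2C\lambda/\delta}.
$$
As $\delta$ is absolute and $\theta$ and $o$ were arbitrary, the lower bound follows. The upper bound is a consequence of \eqref{dimspec}.
\end{proof}

\section{The Band Structure and the Shape of Solutions at Large Coupling}\label{bandsec}

In this section we arrange the bands and the lattice sites into two parallel hierarchies and relate them. From now on $\lambda$ is large. The constants $C$ and those in $O(\cdot)$ are absolute, while those in $\lesssim$ and $\asymp$ may depend on $\lambda$ and $o$.

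We use the following results from \cite{DT,KKL,R}, in the form given in \cite[Lemmas~1, 5, and~6]{DEGT}. Three consecutive sets $\sigma_k$ have no common point. Each band of $\sigma_k$ either lies in $\sigma_{k-1}$ (type A), or lies in $\sigma_{k-2}$ and misses $\sigma_{k-1}$ (type B). A band of type A contains exactly one band of $\sigma_{k+2}$, which is of type B, and none of $\sigma_{k+1}$. A band of type B contains exactly one band of $\sigma_{k+1}$, which is of type A, and two of $\sigma_{k+2}$, which are of type B. On each of these subbands, the derivative of its trace divided by $x_k'$ has modulus between $\lambda/2$ and $3\lambda$.

For $E\in\Sigma_\lambda$, let $k_1<k_2<\cdots$ be the integers $k\ge2$ with $|x_{k-2}(E)|>2$. Then $k_1\in\{2,3\}$ and $k_{i+1}-k_i\in\{2,3\}$. The energy $E$ lies in a type B band of $\sigma_{k_i-1}$, which we call a \emph{node} of level $k_i$. The nodes form two trees, with roots of levels $2$ and $3$. Each node of level $k$ has two children of level $k+2$ and one child of level $k+3$.

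Suppose a node $I$ of level $k$ is reached from its root by $n$ steps of length two and $n'$ steps of length three. Then
\begin{equation}\label{width}
k=k_1+2n+3n',\qquad(\lambda/2)^{n+2n'}\lesssim|x_{k-1}'|\lesssim(3\lambda)^{n+2n'}\quad\text{on }I .
\end{equation}
In particular, $|I|\lesssim(\lambda/2)^{-k/2}$. The exponent $n+2n'$ is, up to a bounded error, the parameter by which bands are counted in \cite{DEGT}.

\begin{lemma}\label{bandmass}
If $I$ is a node of level $k\ge4$, then $|x_{k-1}'(E)|\asymp1/r_k(E)$ for $E\in I\cap\Sigma_\lambda$, and
$$
\mu(I)\lesssim\sup_{E\in I\cap\Sigma_\lambda}\omega_k(E).
$$
\end{lemma}

\begin{proof}
Write $M_{k-1}(E)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in the coordinates $C_{k-1}$. By \eqref{Pi}, we have $|x_{k-1}'(E)|=q_{k-1}|b-c|$. Also,
$$
(b-c)^2=(a-d)^2+(b+c)^2+4-x_{k-1}^2 .
$$
Since $|x_{k-1}|\le2$, the number $|b-c|$ is comparable to the norm of the traceless part of the matrix. This norm is bounded below, because the commutator with the bounded matrix $M_{k-2}$ has determinant $-\lambda^2$. The first claim follows.

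By Lemma~\ref{pert}(a) and Cauchy's estimate, $|x_{k-1}'|\asymp1/r_k(E)$ persists within a distance $\asymp r_k(E)$ of $E$. The trace $x_{k-1}$ is monotone on $I$. So there is $c_\lambda>0$ such that $E'\in I$ and $|x_{k-1}(E')-x_{k-1}(E)|\le c_\lambda$ imply $|E'-E|\le r_k(E)$. Divide $[-2,2]$ into pieces of length at most $c_\lambda$. This covers $I\cap\Sigma_\lambda$ by $\lesssim1$ intervals $[E-r_k,E+r_k]$ with $E\in I\cap\Sigma_\lambda$. Each has measure $\lesssim\omega_k(E)$ by \eqref{size}.
\end{proof}

We turn to the lattice. For $k\ge2$, let $(P_m)_{m\in\Z}$ be the cuts of level $k$ in increasing order. Put
$$
y_m=P_m+\tfrac12(F_{k+1}-1),\qquad Y_k=\{y_m:m\in\Z\}.
$$
Then $Y_2=\{n:V(n)=\lambda\}$ and $Y_3=\{n:V(n)=0\}$. Consecutive points of $Y_k$ are at distance $F_k$ or $F_{k-1}$. Two points at distance $F_{k-1}$ form a \emph{molecule}. The other points are \emph{atoms}.

Write $\mathsf L=s_k$ and $\mathsf S=s_{k-1}$. The blocks of level $k+2$ are $\mathsf{LSL}$ and $\mathsf{LS}$. If one of them starts at $P_m$, its point in $Y_{k+2}$ is the midpoint of the molecule $\{y_{m+1},y_{m+2}\}$. The blocks of level $k+3$ are $\mathsf{LSLLS}$ and $\mathsf{LSL}$. If one of them starts at $P_m$, its point in $Y_{k+3}$ is the atom $y_{m+3}$. Thus $Y_{k+2}$ is the set of midpoints of molecules, and $Y_{k+3}$ is the set of atoms. We write $\pi y$ for the midpoint if $y$ is in a molecule, and $\pi y=y$ if $y$ is an atom.

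Let $E\in\Sigma_\lambda$ and let $u$ be a solution at $E$. Choose a left eigenvector $\ell_i$ of $M_{k_i-2}$ for its eigenvalue of larger modulus. The \emph{amplitude} $U_i$ is the function on $Y_{k_i}$ whose value at $y_m$ is $\ell_i$ applied to the state of $u$ at $P_m$. We take $|\ell_1|=1$.

If $k_{i+1}=k_i+2$, we put $\kappa_i=2^{-1/2}$ and call the points in molecules \emph{active}. If $k_{i+1}=k_i+3$, we put $\kappa_i=1$ and call the atoms active.

\begin{lemma}\label{step}
The vectors $\ell_2,\ell_3,\dots$ can be normalized so that for all $i$ and all $y\in Y_{k_i}$,
$$
\Big|\,|U_i(y)|-\kappa_i1_{\{y\text{ active}\}}|U_{i+1}(\pi y)|\,\Big|\le\frac C\lambda\sum_{z\in Y_{k_i},\ |z-y|\le3F_{k_i}}|U_i(z)| .
$$
Moreover, $|u(o)|\lesssim\sum_{y\in Y_{k_1},\,|y-o|\le C}|U_1(y)|$.
\end{lemma}

\begin{proof}
Let $k=k_i$. Choose a basis in which the first coordinate is $\ell_i$ and
$$
M_{k-2}=\begin{pmatrix}\tau&0\\0&1/\tau\end{pmatrix},\qquad
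M_{k-1}=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
M_k=\begin{pmatrix}\tau a&\tau b\\c/\tau&d/\tau\end{pmatrix}.
$$
Here $b\ne0$, since the commutator \eqref{comm} is invertible. The traces $x_{k-1}=a+d$ and $x_{k-3}=a/\tau+\tau d$ lie in $[-2,2]$. By \eqref{inv}, we get $|\tau|=\lambda+O(1)$, and then $d=O(1/\lambda)$. Likewise, the larger eigenvalue $\tau'$ of $M_{k_{i+1}-2}$ has modulus $\lambda+O(1)$.

Let $(u_m,p_m)$ be the state at $P_m$ in this basis, so that $u_m=U_i(y_m)$. Put $h_m=1$ if the block starting at $P_m$ is short, and $h_m=1/\tau$ if it is long. The transfer matrix of this block and its inverse give
\begin{equation}\label{flux}
bp_m=h_mu_{m+1}-au_m,\qquad bp_{m+1}=dh_m^2u_{m+1}-h_mu_m .
\end{equation}
Eliminating $p$, we obtain
\begin{equation}\label{eff}
h_mu_{m+1}+h_{m-1}u_{m-1}=(a+dh_{m-1}^2)\,u_m .
\end{equation}
By the Cayley--Hamilton identity, each nonzero row of $M_{k_{i+1}-2}-1/\tau'$ is an admissible choice of $\ell_{i+1}$.

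Suppose first that $k_{i+1}=k+2$. Then $x_k=\tau a+d/\tau$ has modulus $\lambda+O(1)$, so $|a|=1+O(1/\lambda)$. At an atom both coefficients $h$ in \eqref{eff} equal $1/\tau$, which gives the claim there. Now let a block of level $k+2$ start at $P_m$. The first row of $M_k-1/\tau'$ is nonzero, and we may normalize so that
$$
2^{-1/2}\,U_{i+1}(\pi y_{m+1})=u_{m+1}-u_m/\tau' .
$$
By \eqref{eff}, $u_{m+2}=(a+d/\tau^2)u_{m+1}-u_m/\tau$. These two identities give the claim at both points of the molecule.

Suppose next that $k_{i+1}=k+3$. Then $|x_k|\le2$, so $a=O(1/\lambda)$. Write \eqref{eff} at one point of a molecule and solve for the amplitude at the other point. This gives the claim on molecules. Now let a block of level $k+3$ start at $P_m$. The second row of $M_{k+1}-1/\tau'$ is nonzero, because its last entry is $\tau bc+O(1/\lambda)$ and $bc=-1+O(\lambda^{-2})$. By \eqref{flux}, we may normalize so that
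$$
U_{i+1}(y_{m+3})=\tau b\,(p_{m+2}-p_m/\tau')=u_{m+3}-\tau a\,u_{m+2}-(u_{m+1}-\tau a\,u_m)/\tau' .
$$
Here $\tau a=O(1)$, and $u_{m+2}=O(1/\lambda)(|u_m|+|u_{m+1}|)$ by \eqref{eff}. This gives the claim on atoms.

Finally, \eqref{flux} with $i=1$ shows that two consecutive amplitudes determine the state. This dependence is continuous in $E$ on the compact set $\Sigma_\lambda$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{top}
Let $E\in\Sigma_\lambda$ lie in a node of level $k=k_j\ge4$, with $n$ as in \eqref{width}. If $u$ is a solution at $E$ with $N_k(u)=1$, then
$$
|U_j(y)|\lesssim e^{Ck/\lambda}e^{|y|/F_k}\qquad\text{for all }y\in Y_k .
$$
Moreover, $\omega_k(E)\lesssim2^{-n}e^{Ck/\lambda}$.
\end{lemma}

\begin{proof}
The $m$-th block of level $k$, counted from $o$ in either direction, lies in the block of level $k+t$ around $o$ or in a neighbor of it, with $t=O(\log(2+m))$. By Lemma~\ref{doubling}, its mass is $\lesssim(1+m)^{C_\lambda}$. With $w(y)=e^{-|y|/F_k}$, it follows that $\|wU_1\|_2\lesssim1$, and that all norms below are finite.

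Over distances up to $3F_{k_i}$, the weight $w$ changes by a factor $\exp O(F_{k_i}/F_k)$. The map $\pi$ from the active points onto $Y_{k_{i+1}}$ is $\kappa_i^{-2}$-to-one. Hence Lemma~\ref{step} gives, for $i<j$,
\begin{align*}
\|wU_{i+1}\|_2&\le e^{C/\lambda+CF_{k_i}/F_k}\,\|wU_i\|_2,\\
\|wU_i\|_\infty&\le\kappa_i\,e^{C/\lambda+CF_{k_i}/F_k}\,\|wU_{i+1}\|_\infty .
\end{align*}
The sum of $F_{k_i}/F_k$ over $i<j$ is $O(1)$. So the first inequality gives $\|wU_j\|_\infty\le\|wU_j\|_2\lesssim e^{Ck/\lambda}$. The second then gives $|u(o)|\lesssim2^{-n/2}e^{Ck/\lambda}$.
\end{proof}

\section{Upper and Lower Bounds for the Dimension at Large Coupling}\label{largesec}

In this section we prove Theorem~\ref{large}. For $K\ge4$, let $\mathcal B_K$ consist of the nodes of level at least $K$ whose parent has level less than $K$. These nodes cover $\Sigma_\lambda$. The following weighted count takes the place of the count of bands in \cite{DEGT}.

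\begin{prop}\label{weighted}
The estimate
$$
\sum_{I\in\mathcal B_K}\beta^{\,n(I)}\,\tilde\beta^{\,n'(I)}\,\mu(I)^{1/2}\lesssim e^{CK/\lambda}
$$
holds in each of the following cases:
\\[1mm]
{\rm (a)} $\theta$ is arbitrary, $\beta=2^{-1/2}$, and $\tilde\beta=1$;
\\[1mm]
{\rm (b)} $\theta=0$, $\beta=2^{-1/2}$, and $\tilde\beta=2$;
\\[1mm]
{\rm (c)} $\theta=1-\alpha/2$ and $\beta=\tilde\beta=1$.
\end{prop}

\begin{proof}
Let $y_*=-1/2$ in case (b), and $y_*=0$ otherwise. For $y\in Y_k$, put
$$
\rho_k(y)=\big(|y-y_*|-\tfrac12F_{k-2}\big)_+,\qquad \Phi_k(y)=\exp\big(20\rho_k(y)/F_k\big).
$$
Let $k'=k+2$ if $y$ is in a molecule, and $k'=k+3$ if it is an atom. We have $|\pi y-y|\le F_{k-1}/2$, and so $\rho_{k'}(\pi y)\le\rho_k(y)$. Since $F_{k'}\ge2F_k$, it follows that $\Phi_{k'}(\pi y)\le\Phi_k(y)^{1/2}$. In particular, $\Phi_{k'}(\pi y)\le\Phi_k(y)$ always holds, and
\begin{equation}\label{gain}
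\Phi_{k'}(\pi y)\le e^{-1}\Phi_k(y)\qquad\text{if }\rho_k(y)\ge F_k/10 .
\end{equation}

In case (b), we claim that \eqref{gain} applies to every atom. For $\theta=0$, the potential is the limit of the words $s_{2j}s_{2j}$, joined between the sites $0$ and $1$ \cite{S1}. So $0$ is a cut of every level; say $P_0=0$. Two consecutive blocks have total length at least $F_{k+1}$. Hence $|y_m-y_*|\ge F_{k+1}/2$, and thus $\rho_k(y_m)\ge F_{k-1}$, for all $m\ne-1$. The block of level $k+2$ that ends at $0$ is $\mathsf{LSL}$ or $\mathsf{LS}$, and in both cases $y_{-1}$ is in a molecule. This proves the claim.

In case (c), we claim that \eqref{gain} applies to every point of a molecule. The potential is even, so $Y_2$ and $Y_3$ are symmetric about $0$. By induction, so is every $Y_k$. If $0\in Y_k$, then its two neighbors are equally far away, so $0$ is an atom. A nonzero point of $Y_k$ has $|y|\ge F_{k-1}/2$, and $|y|\ge1$ if $k=2$. This gives $\rho_k(y)\ge F_k/10$.

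In all three cases we conclude that
\begin{equation}\label{lyap}
\begin{aligned}
\sqrt2\,\beta\,\Phi_{k+2}(\pi y)&\le\Phi_k(y)&&\text{on molecules},\\
\tilde\beta\,\Phi_{k+3}(y)&\le\Phi_k(y)&&\text{on atoms}.
\end{aligned}
\end{equation}

By Lemma~\ref{bandmass}, for each $I\in\mathcal B_K$ we can choose an energy in $I\cap\Sigma_\lambda$ and a solution $u^I$ at this energy such that $N_k(u^I)=1$ and $\mu(I)^{1/2}\lesssim|u^I(o)|$. Here $k$ is the level of $I$. Let $D$ be a node in $\mathcal B_K$ or an ancestor of one, and let $k$ now be its level. Let $U^I_D$ be the amplitude of $u^I$ at this level, and put
$$
A_D(y)=\sum_{I\in\mathcal B_K,\ I\subset D}\beta^{\,n(I)-n(D)}\,\tilde\beta^{\,n'(I)-n'(D)}\,|U^I_D(y)|,\qquad m_D=\sup_{y\in Y_k}\frac{A_D(y)}{\Phi_k(y)} .
$$
The number $m_D$ is finite, since amplitudes grow at most polynomially. For $D\in\mathcal B_K$, Lemma~\ref{top} gives $m_D\lesssim e^{CK/\lambda}$.

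Otherwise, let $D_1,D_2$ be the children of $D$ of level $k+2$, and $D_3$ the child of level $k+3$. Summing Lemma~\ref{step} over $I$ gives
$$
A_D(y)\le\frac C\lambda\sum_{|z-y|\le3F_k}A_D(z)+
\begin{cases}2^{-1/2}\beta\,(A_{D_1}+A_{D_2})(\pi y)&\text{on molecules},\\ \tilde\beta\,A_{D_3}(y)&\text{on atoms}.\end{cases}
$$
For $|z-y|\le3F_k$ we have $\Phi_k(z)\le C\Phi_k(y)$. Together with \eqref{lyap}, this yields
$$
m_D\le\frac C\lambda\,m_D+\max(m_{D_1},m_{D_2},m_{D_3}).
$$
Each branch has at most $K$ steps, so $m_D\lesssim e^{CK/\lambda}$ at the two roots. The last assertion of Lemma~\ref{step} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
For $E\in\Sigma_\lambda$, let $I_K(E)$ be the node in $\mathcal B_K$ on the branch of $E$.

We begin with the upper bounds. Suppose that $\sum_{I\in\mathcal B_K}\mu(I)^{1/2}\lesssim e^{bK}$ for some $b>0$. The nodes with $\mu(I)<K^{-4}e^{-2bK}$ then have total measure $\lesssim K^{-2}$. By the Borel--Cantelli lemma, for $\mu$-almost every $E$ we have $\mu(I_K(E))\ge K^{-4}e^{-2bK}$ for all large $K$. Since $|I_K(E)|\lesssim(\lambda/2)^{-K/2}$, it follows that
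$$
\limsup_{\e\to0}\frac{\log\mu([E-\e,E+\e])}{\log\e}\le\frac{4b}{\log(\lambda/2)} .
$$
For arbitrary $\theta$, Proposition~\ref{weighted}(a) and $n(I)\le K/2$ allow $b=\frac14\log2+C/\lambda$. For $\theta=1-\alpha/2$, Proposition~\ref{weighted}(c) allows $b=C/\lambda$. This proves (a) and (c).

Now let $\theta=0$. By Lemmas~\ref{bandmass} and \ref{top}, we have $\mu(I)^{1/2}\lesssim2^{-n(I)/2}e^{CK/\lambda}$ for $I\in\mathcal B_K$. Combining this with Proposition~\ref{weighted}(b), we obtain
$$
\sum_{I\in\mathcal B_K}2^{n'(I)}\mu(I)\lesssim e^{CK/\lambda}.
$$
By the Borel--Cantelli lemma, for $\mu$-almost every $E$ the nodes on its branch satisfy $n'=O(k/\lambda)$ for all large levels $k=k_i$. Then both $n$ and $n+2n'$ equal $k/2+O(k/\lambda)$. By \eqref{size}, \eqref{width}, and Lemmas~\ref{bandmass} and \ref{top},
$$
\mu([E-r_k,E+r_k])\lesssim2^{-n}e^{Ck/\lambda},\qquad r_k\gtrsim(3\lambda)^{-(n+2n')}.
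$$
Consecutive radii $r_{k_i}$ are comparable. Hence
$$
\liminf_{\e\to0}\frac{\log\mu([E-\e,E+\e])}{\log\e}\ge\frac{\log2-C/\lambda}{\log(3\lambda)} .
$$
The site $o$ was arbitrary, so this proves (b).
\end{proof}

\end{document}
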